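\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent\texttt{Step #1.} #2\medskip}

\begin{document}

\title{Finite-time blow-up and global weak solutions of a pressureless hydrodynamic model of collective behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the pressureless Navier-Stokes system with constant viscosity and repulsive Coulomb interaction, $\p_t\rho+\div(\rho v)=0$, $\rho v_t+\rho v\cdot\na v-\Delta v=-\rho\na K\rho$, on the torus $\T^d$. We show that in every dimension $d\geq 2$ there are smooth solutions, with positive density and arbitrarily small energy, whose density blows up in finite time. The singularity is asymptotically self-similar, and inertia, viscosity and repulsion all act on it at leading order. We also show that, for $d=2$, all initial data of finite energy give rise to a global weak solution, which coincides with the smooth solution for as long as the latter exists.
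\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with large solutions of the system
\begin{equation}\label{pressureless}
\begin{split}
\p_t\rho+\div(\rho v)&=0,\\
\rho v_t+\rho v\cdot\na v-\Delta v&=-\rho\na K\rho,
\end{split}
\end{equation}
posed on $\T^d=\R^d/(2\pi\Z)^d$. It governs the density $\rho$ and the velocity $v$ of a viscous gas without pressure, whose particles repel each other by the Coulomb force. We write $\{f\}$ for the average of $f$, we denote by $K\rho$ the solution of $-\Delta K\rho=\rho-\{\rho\}$ with zero average, and we set $E:=-\na K\rho$. The mass is conserved, and we normalize it by $\{\rho\}=1$.

Systems of this kind describe the collective behaviour of many interacting agents \cite{CWZ,MSZ}, and \eqref{pressureless} is also the Navier-Stokes-Poisson system of a cold electron gas. Mucha and O\.za\'nski \cite{MO} proved that, for $d\geq3$, the ground state $(\rho,v)=(1,0)$ is globally stable under perturbations that are small in the critical space $B^{d/p}_{p,1}\times B^{d/p-1}_{p,1}$, for a range of $p$. Global results for $K=0$, under various smallness conditions, can be found in \cite{DMT,WWX,XZ}. The results for large data that we know of rely on an additional mechanism: a pressure \cite{Lions,Feir,PW,CWZ}, a viscosity proportional to the density \cite{MSZ}, or a bulk viscosity that grows with the density \cite{HP}. As explained in \cite{MO}, the effective viscous flux, on which the theory of weak solutions is built, gives no control of the density in \eqref{pressureless}. One is left with the energy identity
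\begin{equation}\label{energy}
\frac{\d}{\d t}\mathcal E+\int|\na v|^2=0,\qquad \mathcal E:=\frac12\int\left(\rho|v|^2+|E|^2\right),
\end{equation}
which bounds $\rho$ only as a measure and in $H^{-1}$.

This leaves two basic questions. Do viscosity and repulsion keep every smooth solution smooth? Does \eqref{pressureless} have global solutions of any kind for general data? We answer the first question in the negative for all $d\geq2$, and the second one in the affirmative for $d=2$. We write $x':=(x_1,x_2)\in[-\pi,\pi]^2$.

\begin{thm}[Finite-time blow-up]\label{thm_main}
Let $d\geq2$, $p\in(2,3)$ and $\epsilon>0$. There exist $T,C>0$ and a $C^\infty$ solution $(\rho,v)$ of \eqref{pressureless} on $[0,T)\times\T^d$, depending on $t$ and $x'$ only, whose initial data satisfy $\{\rho_0\}=1$, $\int\rho_0v_0=0$ and
\begin{equation}\label{small_data}
\|\rho_0-1\|_{L^{p/2}}+\|v_0\|_{W^{1,p}}+\|v_0\|_{L^\infty}\leq\epsilon,
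\end{equation}
and such that
\begin{equation}\label{rates}
\frac1C\leq\left((T-t)^3+|x'|^2\right)^{2/3}\rho(t,x)\leq C,\qquad |v(t,x)|\leq C.
\end{equation}
In particular $\|\rho(t)\|_{L^\infty}\sim(T-t)^{-2}$. Moreover, with $P$, $U$, $c_*$ as in Proposition~\ref{prop_main} below,
\begin{equation}\label{conv}
(T-t)^{2}\rho\big(t,(T-t)^{3/2}y\big)\to P(y),\qquad (T-t)^{-1/2}v\big(t,(T-t)^{3/2}y\big)\to (U(y),0)
\end{equation}
as $t\to T$, locally uniformly in $y\in\R^2$, and $\lim_{t\to T}\rho(t,x)=(c_*+o(1))|x'|^{-4/3}$ as $x'\to0$.
\end{thm}

The energy of these solutions is arbitrarily small, by \eqref{small_data} and the embedding $L^{p/2}(\T^2)\subset H^{-1}$. If $d=3$ then $v_0$ is also small in $B^{3/p-1}_{p,1}\supset W^{1,p}$, and so the smallness of $\rho_0-1$ assumed in \cite{MO} cannot be dropped. The singularity involves no vacuum, and no mass accumulates on the singular set.

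Note that the force opposes this singularity. In a smooth radial flow of the inviscid system on the plane, an infinitesimal disc around the centre is dilated by a factor $\xi(t)$ obeying $\xi''=\rho_0(0)/(2\xi)$. Thus $\xi$ stays away from zero, and the density at the centre cannot blow up. It is the viscosity that causes the implosion, by passing the momentum of the outer layers to the core. All terms of \eqref{pressureless} have the same size at the singularity, which is modelled on an exact self-similar solution of the full system.

\begin{prop}[The self-similar solution]\label{prop_main}
There exist smooth radial functions $P>0$ and $g<3/2$ on $\R^2$, with $g(0)=1$, such that, setting $U(y):=-g(y)y$, the pair
\[
\rho_*:=(T-t)^{-2}P\left(\frac{x}{(T-t)^{3/2}}\right),\qquad v_*:=(T-t)^{1/2}U\left(\frac{x}{(T-t)^{3/2}}\right)
\]
solves \eqref{pressureless} on $(-\infty,T)\times\R^2$, where $-\na Kf:=\frac{x}{2\pi|x|^2}*f$. Moreover $|y|^{4/3}P(y)\to c_*\in(0,\infty)$ as $|y|\to\infty$, and for every $j\geq0$
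\begin{equation}\label{profile_bounds}
|\na^jP|\lec_j\langle y\rangle^{-4/3-j},\qquad|\na^jU|\lec_j\langle y\rangle^{1/3-j},\qquad|\na^{j+1}KP|\lec_j\langle y\rangle^{-1/3-j}.
\end{equation}
\end{prop}

This differs from the implosions of the three-dimensional compressible Navier-Stokes system found by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, see also \cite{BCG,CGSS}, where the profile solves the Euler equations and the viscosity is a perturbation. For heat-conducting fluids, a nonexistence result for small backward self-similar solutions was obtained in \cite{GIL}. Explicit collapsing solutions of pressureless Navier-Stokes-Poisson systems with density-dependent viscosity were given in \cite{Yuen}.

We prove Proposition~\ref{prop_main} by shooting, with the density at the centre as the parameter. If it is small then the inflow is eventually reversed, and if it is large then the particles pile up on a circle. The profile separates the two behaviours. In order to deduce Theorem~\ref{thm_main} we follow the general scheme of \cite{MRRS,BCG,CGSS}: an energy estimate of high order, a spectral decomposition at low order, and Brouwer's theorem for the finitely many unstable directions. Here the linearized system is of mixed hyperbolic-parabolic type, and it is nonlocal. Its diffusion coefficient and the perturbation of the force are handled by a suitable scale of weighted spaces.

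\smallskip

We now turn to the second question. Given a nonnegative measure $\mu$ on $\T^2$ we set
\[
[\mu]:=\sup_{x\in\T^2,\,r>0}r^{-1/6}\mu(B(x,r)).
\]
If $[\mu]<\infty$ then every $f\in H^1$ has a trace in $L^2(\mu)$, see \eqref{trace}. Let $\rho_0\in H^{-1}(\T^2)$ be a nonnegative measure with $\{\rho_0\}=1$, and let $v_0\in L^2(\rho_0)$. We say that $(\rho,v)$ is a \emph{finite energy weak solution} with data $(\rho_0,v_0)$ if
\begin{enumerate}
\item[(i)] $\rho$ is a weakly continuous curve of nonnegative measures, $[\rho]\in L^3_{loc}([0,\infty))$, and $v\in L^2_{loc}([0,\infty);H^1)$;
\item[(ii)] $\mathcal E(t)+\int_0^t\|\na v\|_{L^2}^2\leq\mathcal E_0$ for almost every $t$, where $\mathcal E_0$ is the energy of the data;
\item[(iii)] the equations $\p_t\rho+\div(\rho v)=0$ and $\p_t(\rho v)+\div(\rho v\otimes v)-\Delta v=\rho E$ hold in the sense of distributions, with initial values $\rho_0$ and $\rho_0v_0$.
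\end{enumerate}
In the products with $\rho$ the velocity is understood as its trace, and the force is given by the identity
\begin{equation}\label{stress}
\rho E=\div\mathbb S(E)+E,\qquad\mathbb S(E):=E\otimes E-\tfrac12|E|^2I.
\end{equation}
The definition involves no defect measures. It is natural to let $\rho$ be a measure, since the uniform measure on the circle $\{x_1=0\}$, with $v=0$, is a stationary solution of finite energy.

\begin{thm}[Global weak solutions]\label{thm_weak}
Let $d=2$. For all $(\rho_0,v_0)$ as above there exists a global finite energy weak solution of \eqref{pressureless}. If \eqref{pressureless} has a smooth solution with positive density on $[0,T)$ with the same data, then every finite energy weak solution coincides with it on $[0,T)$.
\end{thm}

In particular the planar solutions of Theorem~\ref{thm_main} continue past the singularity. The main difficulty of Theorem~\ref{thm_weak} is that \eqref{energy} gives no compactness of $\rho v\otimes v$. We obtain it from an estimate of the interaction Morawetz type \cite{CKSTT}. In this estimate the repulsion produces a positive term that is cubic in $\rho$ and controls $[\rho]^3$, see \eqref{morawetz}. Related uses of the positivity of the momentum flux appear in \cite{PW,Serre,Moini,AT}. The force is treated by the symmetrization of Delort and Schochet \cite{Delort,Schochet}, and the uniqueness follows from the relative energy method, see \cite{LT}.

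\smallskip

Several problems remain open. We do not prove existence of weak solutions for $d\geq3$, where traces of $H^1$ functions require much stronger bounds on $\rho$. We do not know whether, in Theorem~\ref{thm_weak}, an absolutely continuous density stays absolutely continuous. The singular set in Theorem~\ref{thm_main} has codimension two, and it would be interesting to find isolated singularities for $d=3$, as well as to count the unstable directions of the profile.

\smallskip

Section~\ref{sec_prelims} introduces the self-similar variables, the weighted spaces and the trace inequality. We prove Proposition~\ref{prop_main} in Section~\ref{sec_profile} and Theorem~\ref{thm_main} in Section~\ref{sec_blowup}. Section~\ref{sec_weak}, which is independent of these two sections, contains the proof of Theorem~\ref{thm_weak}.

\section{Preliminaries}\label{sec_prelims}

We write $A\lec B$ if $A\leq CB$ for a constant $C$, and $A\sim B$ if also $B\lec A$. We set $\|\cdot\|_p:=\|\cdot\|_{L^p}$ and $\langle y\rangle:=(1+|y|^2)^{1/2}$. A solution on $\T^2$ gives a solution on $\T^d$ that is independent of $x_3,\ldots,x_d$ and has $v_3=\ldots=v_d=0$. Hence we assume from now on that $d=2$. Then $K\rho=G*\rho$, where the Green function $G$ is even and
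\begin{equation}\label{green}
-\na G(x)=\frac{x}{2\pi|x|^2}+O(1)\qquad\text{for }x\in[-3\pi/2,3\pi/2]^2.
\end{equation}

We will use the classical local theory, which goes back to Nash \cite{Nash}, and which is not affected by the term $\na K\rho$, of order $-1$. Smooth data with $\rho_0>0$ give a unique maximal smooth solution, which depends continuously on the data. It can be continued as long as $(\log\rho,v)$ is bounded in $H^4$, since the usual tame estimates give $\frac{\d}{\d t}\|(\log\rho,v)\|_{H^n}^2\leq C_n(\|(\log\rho,v)\|_{H^4})\|(\log\rho,v)\|^2_{H^n}$ for all $n\geq4$.

The self-similar variables are
\[
s:=-\log(T-t),\qquad y:=\ee^{3s/2}x,\qquad\D:=\p_s+\tfrac32y\cdot\na_y=(T-t)\p_t.
\]
The variable $y$ ranges over $\Omega$, which stands either for $\R^2$ or for $\T_s:=\R^2/(2\pi\ee^{3s/2}\Z)^2$, $s\geq0$. Writing $\rho=\ee^{2s}\varrho$ and $v=\ee^{-s/2}V$ we see that \eqref{pressureless} becomes
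\begin{equation}\label{ss}
\D\varrho+2\varrho+\div(\varrho V)=0,\qquad\D V-\tfrac12V+V\cdot\na V=\varrho^{-1}\Delta V-\na K\varrho,
\end{equation}
where $\na$, $\Delta$ and $K$ now refer to $y\in\Omega$.

On $\R^2$ we set $\ell:=\langle y\rangle$. On $\T_s$ we set $\ell:=(1+\ee^{3s}\mathsf d(x))^{1/2}$, where $\mathsf d\in C^\infty(\T^2)$ equals $|x|^2$ for $|x|\leq1$ and is positive for $x\ne0$. In both cases $\D\ell=\frac32(\ell-\ell^{-1})$. We call $f$ a \emph{symbol of order} $a$ if $|\na^jf|\lec_j\ell^{a-j}$ for all $j\geq0$, uniformly in $s$. For example, $\ell^a$ is such a symbol. We denote by $H^k_a$ the Hilbert space with the norm
\[
\|f\|_{k,a}^2:=\sum_{j=0}^k\int_\Omega\ell^{2j-2a-2}|\na^jf|^2\,\d y.
\]
Since $\frac{\d}{\d s}\int_\Omega F=\int_\Omega(\D F+3F)$ and $\D\na^jf=\na^j\D f-\frac32j\na^jf$, we have
\begin{equation}\label{dds}
\frac{\d}{\d s}\int\ell^{2j-2a-2}|\na^jf|^2=\int\ell^{2j-2a-2}\Big(\big(-3a-3(j-a-1)\ell^{-2}\big)|\na^jf|^2+2\na^j\D f\cdot\na^jf\Big).
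\end{equation}
Clearly $\|f\|_{k,a}$ decreases with $a$, $\|\na f\|_{k,a-1}\leq\|f\|_{k+1,a}$, and multiplication by a symbol of order $b$ maps $H^k_a$ to $H^k_{a+b}$. Let us cover $\Omega$ by balls $B(y_i,c\ell(y_i))$ with bounded overlap, and rescale each of them to unit size. The Sobolev, Moser and interpolation inequalities on the unit ball then give, uniformly in $s$ and for $k\geq2$,
\begin{equation}\label{products}
\begin{split}
|f|\lec\ell^a\|f\|_{2,a},\qquad&\|fh\|_{k,a+b}\lec\|f\|_{k,a}\|h\|_{k,b},\\
\|f\|_{2,a}\lec\|f\|_{0,a}^{3/5}\|f\|_{5,a}^{2/5},\qquad&\|fh\|_{k,a}\lec\|f\|_\infty\|h\|_{k,a}+\|h\|_\infty\|f\|_{k,a},
\end{split}
\end{equation}
as well as $\|F(f)\|_{k,a}\lec\|f\|_{k,a}$ if $F$ is smooth, $F(0)=0$ and $\|f\|_\infty\leq1$. In the same way, given $k\geq0$, $a<a'$ and $\eta>0$, there exist $C,R$ such that
\begin{equation}\label{interp}
\|f\|_{k,a'}\leq\eta\|f\|_{k+1,a'}+\eta\|f\|_{0,a}+C\|f\|_{L^2(\{\ell<R\})}.
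\end{equation}

We will also need the estimate
\begin{equation}\label{coulomb}
\|\na Kf\|_{k+1,a+1}\lec\|f\|_{k,a}\qquad\text{for }a\in(-2,-1),\ k\geq0.
\end{equation}
Indeed, the kernel of $\na K$ is bounded by $C/\mathrm{dist}(y,y')$, and $\int_\Omega\mathrm{dist}(y,y')^{-1}\ell(y')^{b}\d y'\lec\ell(y)^{b+1}$ for $b\in(-2,-1)$. Using this with $b=a$ and $b=-a-3$, the Schur test in $L^2(\ell^{-2}\d y)$ gives $\|\na Kf\|_{0,a+1}\lec\|f\|_{0,a}$. The derivatives are then bounded by interior elliptic estimates on the above balls. On $\T_s$ one also uses $\|\{f\}\|_{k,a}\lec\|f\|_{0,a}$, which follows from the Cauchy-Schwarz inequality.

Finally we discuss traces on $\T^2$. Let $S_J$ be the projection onto the Fourier modes with $\max(|k_1|,|k_2|)\leq J$, and let $[\mu]_N$ be defined as $[\mu]$, but with the supremum restricted to $r>1/N$. The following is a simple case of the trace inequality of Adams \cite{Adams}: for $J\geq1$,
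\begin{equation}\label{trace}
\|f-S_Jf\|_{L^2(\mu)}\lec J^{-1/12}[\mu]_N^{1/2}\|\na f\|_2\qquad\text{if }f=S_Nf.
\end{equation}
To see this, let $n=2^iJ<N$ and $f_n:=(S_{2n}-S_n)f$. We can write $f_n=\phi_n*f_n$, where $|\phi_n(x)|\lec n^2(1+n|x|)^{-3}$. Thus
\[
\int|f_n|^2\d\mu\lec\||\phi_n|*\mu\|_\infty\|f_n\|_2^2\lec\sup_x\mu(B(x,1/n))\,\|\na f\|_2^2\leq n^{-1/6}[\mu]_N\|\na f\|_2^2,
\]
and \eqref{trace} follows by summing in $i$. If $[\mu]<\infty$ then \eqref{trace} shows that the restriction of smooth functions extends to a bounded map $H^1\to L^2(\mu)$, which we call the trace. In this case \eqref{trace} holds for all $f\in H^1$, with $[\mu]$ in place of $[\mu]_N$.

\section{Proof of Proposition~\ref{prop_main}}\label{sec_profile}

We look for a stationary solution of \eqref{ss} of the form $\varrho=P(r)$, $V=-g(r)y$, $-\na KP=b(r)y$, where $r=|y|$. We set
\[
q:=\tfrac32-g,\qquad h:=g-1,\qquad\omega:=b-g(g-1).
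\]
The continuity equation, the Poisson equation and the momentum equation read, respectively,
\begin{equation}\label{radial}
r(qP)_r+2qP=P,\qquad rb_r+2b=P,\qquad g_{rr}+\frac3rg_r=P(qrg_r+\omega).
\end{equation}
The first two of them coincide if $b=qP$. Taking the enclosed mass $\tau:=br^2$ as the independent variable, and setting $z:=rg_r$, we are led to the system
\begin{equation}\label{ode}
\tau g'=qz,\qquad z'=(\tau-2)g'+\omega,\qquad\tau b'=2hb,\qquad(g,z,b)(0)=(1,0,\lambda),
\end{equation}
where $\lambda>0$ is a parameter. We study \eqref{ode} in Steps 1--5, and we return to \eqref{radial} in Step 6.

\step{1}{We solve \eqref{ode} locally, and we define the shooting sets.}

Writing $h=\tau H$ and $I:=z-(\tau-2)h$, we can recast \eqref{ode} as
\[
b=\lambda\ee^{2\int_0^\tau H},\quad I=\int_0^\tau(b-2h-h^2),\quad H=\frac1{\tau^2}\int_0^\tau\Big(\frac{\xi h+I}2-h\big((\xi-2)h+I\big)\Big)\d\xi.
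\]
After substituting the first two formulas, the last right-hand side equals $\lambda/4+O(\tau)$, and its Lipschitz constant with respect to $H$ is $O(\tau)$. The contraction principle, applied to bounded holomorphic functions on a small disc, gives a solution that is analytic in $(\tau,\lambda)$, also for $\lambda$ near $0$. We extend it to its maximal interval of existence. For $\lambda>0$ we have $b>0$, and $q>0$ since $\tau q'=-qz$. Hence $b$ is bounded on bounded intervals, and the solution continues as long as $g$ is bounded below.

Consider the regions
\[
R_A:=\{g<0,\ z<0,\ \omega<0\},\qquad R_B:=\{g>1,\ z>0,\ b>3/4\}.
\]
Both are forward invariant. Indeed, $z'=\omega$ whenever $z=0$. In $R_A$ the functions $g$ and $\omega$ decrease, while in $R_B$ the functions $g$ and $b$ increase and $\omega\geq b-3/4$. Let $\mathcal A$ and $\mathcal B$ be the sets of $\lambda>0$ for which the solution enters $R_A$ and $R_B$, respectively. They are open and disjoint, and $(3/4,\infty)\subset\mathcal B$. If $g$ is unbounded below on a bounded interval, then the solution enters $R_A$. Thus the solution is global for every $\lambda\notin\mathcal A$.

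\step{2}{We show that $\mathcal A$ contains all sufficiently small $\lambda>0$.}

For $\lambda=0$ the solution is $h=z=b=0$, and differentiating \eqref{ode} in $\lambda$ gives
\[
(h,z,b)=\lambda(\tau/4,\tau/2,1)+O(\lambda^2)
\]
on bounded intervals. A direct computation shows that $W:=(\tau-4)z-2\tau(h-b)$ satisfies
\begin{equation}\label{W}
W'=\Big(\frac12-\frac1\tau\Big)W+S,\qquad S:=-\Big(\tau-8+\frac8\tau\Big)hz-(\tau-4)h^2+4hb.
\end{equation}
We have $S=\lambda^2\big(\frac54\tau^2-\frac3{16}\tau^3\big)+O(\lambda^3)$ and $(\tau\ee^{-\tau/2}W)'=\tau\ee^{-\tau/2}S$. Since
\[
\int_0^\infty\tau\ee^{-\tau/2}\Big(\frac54\tau^2-\frac3{16}\tau^3\Big)\d\tau=120-144<0,
\]
we can fix $\tau_1\geq24$ and $c>0$ such that $W(\tau_1)\leq-c\lambda^2$ and $z(\tau_1)>0$ for all small $\lambda$.

For $\tau\geq\tau_1$, as long as $z\geq0$ and $W<0$, we have $h>b$ and $z\leq4h$. Consequently $S\leq0$, and $-W\geq c\lambda^2\ee^{(\tau-\tau_1)/4}$ by \eqref{W}. On the other hand $-W\leq2\tau h\leq\tau$. Thus $z$ has a first zero $\tau_2>\tau_1$, with $\tau_2\lec|\log\lambda|$, and $h>b$ at $\tau_2$. Moreover $\tau h'\leq2h$ on $[\tau_1,\tau_2]$, which gives $h(\tau_2)\lec\lambda|\log\lambda|^2$. Hence $h(\tau_2)\leq1/4$ if $\lambda$ is small.

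Now let $Y:=10(h-b)-z$. Then $Y(\tau_2)>0$, $z'(\tau_2)=b-h-h^2<0$, and
\[
Y'=\Big(\frac1{10}+\frac{2h}\tau\Big)Y+\Big(1-\frac{20}\tau\Big)h^2-\Big[q\Big(1-\frac{12}\tau\Big)-\frac1{10}-\frac{2h}\tau\Big]z.
\]
The square bracket is positive for $\tau\geq24$ and $h\leq1/4$. Therefore $Y'\geq(\frac1{10}+\frac{2h}\tau)Y$, and so $Y>0$, as long as $z\leq0$. At a next zero of $z$ we would then have $h>b$, and so $z'<0$, which is impossible. Thus $g$ decreases after $\tau_2$. If $g$ were bounded below, then the solution would be global, $Y$ and $-z$ would grow exponentially, and $\tau g'=qz$ would give a contradiction. Hence $g\to-\infty$. Since $b$ decreases when $g<1$, the solution enters $R_A$.

\step{3}{Let $Q:=\{\tau\colon g>0,\ z>0\}$. We show that, if $\lambda\notin\mathcal B$ and $(\tau_0,\tau_+)$ is a bounded component of $Q$ with $\tau_0\geq200$, then $z(\tau_+)=0$ and $z'(\tau_+)<0$.}

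Clearly $z=0$ and $\omega=z'\leq0$ at $\tau_+$. Since $\omega>0$ whenever $0\leq g\leq1$, this gives $g(\tau_+)>1$. At $\tau_0$ either $g=0$, or $z=0$ and $\omega\geq0$. Thus there is $\tau_-\in[\tau_0,\tau_+)$ at which $g\geq1$, $z\geq0$ and $\omega\geq0$: we take $\tau_0$ if $g(\tau_0)\geq1$, and the time at which $g=1$ otherwise. After any time $\tau_-$ with these three properties, and as long as $z\geq0$, the functions $g$ and $b$ increase, and so
\begin{equation}\label{z_lower}
z'\geq(\tau-2)g'-2(g-g(\tau_-)).
\end{equation}
Hence $N:=z-50(g-g(\tau_-))$ satisfies $N'\geq\frac1{25}N+\big(q(1-\frac{52}\tau)-\frac1{25}\big)z$ on $[\tau_-,\tau_+]$. If $q(\tau_+)\geq0.08$ then the last term is nonnegative, which contradicts $N(\tau_-)\geq0>N(\tau_+)$. Therefore $g(\tau_+)>1.42$.

Suppose that $\omega(\tau_+)=0$. Then $b(\tau_+)>1.42\cdot0.42>0.59$ and $z''(\tau_+)=b'(\tau_+)>0$, and so $z>0$ immediately after $\tau_+$. Integrating \eqref{z_lower}, with $\tau_+$ in place of $\tau_-$, gives
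\[
z(\tau)\geq\big(\tau_+-2-2(\tau-\tau_+)\big)\big(g(\tau)-g(\tau_+)\big)
\]
as long as $z\geq0$. Thus $z>0$ on $(\tau_+,1.4\tau_+]$, and $b(1.4\tau_+)>0.59\cdot1.4^{0.84}>3/4$. This means that $\lambda\in\mathcal B$, a contradiction.

\step{4}{Let $\lambda_*$ be the right endpoint of a connected component of $\mathcal A$. We show that $Q$ is bounded for $\lambda=\lambda_*$.}

By Steps 1 and 2, $\lambda_*\in(0,3/4]$ and $\lambda_*\notin\mathcal A\cup\mathcal B$. In particular the solution is global. First, $Q$ has no unbounded component. Otherwise $g$ would increase to a limit $g_\infty>0$. If $g_\infty>1$ then $b\to\infty$, and so $\lambda_*\in\mathcal B$. If $g_\infty\leq1$ then $\omega>0$, so that $z$ increases and $\tau g'\geq c>0$, which is absurd.

Let us call $\tau$ a \emph{peak} if $z=0$, $g\geq1$ and $\omega\leq0$ at $\tau$. At a peak we have $g>1$, and either $z'<0$ or $z'=0<z''$. Thus the peaks are exactly the right endpoints of the bounded components of $Q$.

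Suppose that $Q$ is unbounded for $\lambda=\lambda_*$. By Step 3 there exists $\tau_3>200$ with $z(\tau_3)<0$, and there are infinitely many peaks after $\tau_3$. The inequality $z(\tau_3)<0$ remains valid for $\lambda$ in some interval $\mathcal I:=(\lambda_*-\eta,\lambda_*)\subset\mathcal A$. By Step 3, for every $\lambda\in\mathcal I\cup\{\lambda_*\}$, each peak after $\tau_3$ is a simple zero of $z$ at which $g>1$ and $\omega<0$. Hence it continues uniquely to a peak for all nearby $\lambda$. For $\lambda\in\mathcal I$ there are no peaks after the solution has entered $R_A$, and the time of entry is locally bounded in $\lambda$. Moreover, a limit of peaks is a peak. It follows that the number of peaks after $\tau_3$ is finite and locally constant on $\mathcal I$, and so it is constant. However, it tends to infinity as $\lambda\to\lambda_*$, a contradiction.

\step{5}{We show that, for $\lambda=\lambda_*$ and all $j\geq0$, $g^{(j)}=O(\tau^{-1-j})$ as $\tau\to\infty$.}

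The function $\Phi:=z-(\tau-2)g$ satisfies $\Phi'=b-g^2$. By Step 4, either $g\leq0$ for all large $\tau$, or $g>0$ and $z\leq0$ for all large $\tau$.

In the first case $b\lec\tau^{-2}$, and so $\Phi\leq C$. At the times when $z\geq0$ this gives $|g|\leq C/(\tau-2)$. At the times when $z<0$ and $g<0$ we have $\omega\geq0$, as $\lambda_*\notin\mathcal A$, and so $|g|\leq b$. Thus $g=O(1/\tau)$.

In the second case $g$ decreases to some $g_\infty\geq0$, and $b$ has a limit $b_\infty\in[0,\infty]$. Hence $0\geq\lim z/\tau=b_\infty+g_\infty(1-g_\infty)$. Since $b_\infty=\infty$ if $g_\infty>1$, and $b_\infty>0$ if $g_\infty=1$, we must have $g_\infty=0$. Now $\psi:=-\Phi\geq(\tau-2)g$ satisfies $\psi'\leq g^2\leq g\psi/(\tau-2)$. Therefore $\psi\lec\tau^{1/4}$ and $g\lec\tau^{-3/4}$. Thus $g^2$ is integrable, $\psi$ is bounded, and again $g=O(1/\tau)$.

In both cases it follows that $\tau^2b\to b_*\in(0,\infty)$, and that $\Phi$ and $z$ are bounded. We have $z'=\beta z+\omega$, where $\beta:=q(1-2/\tau)\geq1$ for large $\tau$. The only bounded solution of this equation is
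\[
z(\tau)=-\int_0^\infty\exp\Big(-\int_0^\xi\beta(\tau+\xi')\,\d\xi'\Big)\,\omega(\tau+\xi)\,\d\xi.
\]
Suppose that the claim holds for $j\leq k$. Then $b^{(j)}=O(\tau^{-2-j})$, $\omega^{(j)}=O(\tau^{-1-j})$ and $\beta^{(j)}=O(\tau^{-j})$ for $j\leq k$. The above formula gives $z^{(j)}=O(\tau^{-1-j})$ for $j\leq k$, and $g'=qz/\tau$ gives the claim for $j=k+1$.

\step{6}{We conclude the proof.}

We take $\lambda=\lambda_*$, and we set $r^2:=\tau/b$ and $P:=b/q$. Then $\tau(\log r^2)'=2q>0$. Thus $\tau\mapsto r^2$ is an analytic diffeomorphism of $[0,\infty)$, and $\tau\p_\tau=qr\p_r$. In particular $g$, $b$ and $P$ are smooth functions of $|y|^2$, and $z=rg_r$. By \eqref{ode}, $rb_r+2b=(2h+2q)b/q=P$ and
\[
g_{rr}+\frac3rg_r=\frac1r(z+2g)_r=\frac{\tau}{qr^2}(z+2g)'=P(\tau g'+\omega),
\]
which proves \eqref{radial}. Finally $r^2/\tau^3\to1/b_*$ and $q\to3/2$ as $\tau\to\infty$. Hence Step 5 gives \eqref{profile_bounds} and $c_*=\frac23b_*^{1/3}$, where $-\na KP=by$ by Newton's theorem.\qed

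\section{Proof of Theorem~\ref{thm_main}}\label{sec_blowup}

We first truncate the profile. Let $\chi_0\in C_c^\infty(B(0,2);[0,1])$ be radial and equal to $1$ on $B(0,1)$. Given $r_0\in(0,1/4)$ and $\gamma\in[1/2,2]$ we set $\chi(x):=\chi_0(x/r_0)$ and
\[
\bar\rho:=\chi\rho_*+(1-\chi)\gamma,\qquad\bar v:=\chi v_*,\qquad\bar P:=\ee^{-2s}\bar\rho,\qquad\bar U:=\ee^{s/2}\bar v
\]
on the torus. If $\Omega=\R^2$ we set $(\bar P,\bar U):=(P,U)$ instead. In both cases $\bar P$, $\bar P^{-1}$ and $\bar U$ are symbols of orders $-4/3$, $4/3$ and $1/3$, respectively. On the torus the constants may depend on $r_0$, but not on $\gamma$ or $T\leq1$.

We look for a solution of \eqref{ss} of the form $\varrho=\bar P\ee^\sigma$, $V=\bar U+u$. The linearized system for $w:=(\sigma,u)$ is
\begin{equation}\label{lin_sys}
\begin{split}
\D\sigma+\bar U\cdot\na\sigma+\div u+u\cdot\na\log\bar P&=f_1,\\
\D u-\tfrac12u-\bar P^{-1}\Delta u+\bar U\cdot\na u+u\cdot\na\bar U+\sigma\bar P^{-1}\Delta\bar U+\na K(\bar P\sigma)&=f_2.
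\end{split}
\end{equation}
We fix $\delta:=1/10$, and we denote by $\HH^k$ the space of pairs $(\sigma,u)\in H^k_\delta\times H^k_{\delta+1/3}$ such that $\sigma$ is even and $u$ is odd. Both \eqref{ss} and \eqref{lin_sys} preserve this symmetry.

\begin{lemma}[Energy estimate]\label{lem_energy}
Let $k\in\{2,4\}$, and let $\Omega=\R^2$, or $\Omega=\T_s$ with $s$ sufficiently large. There exist $A,R,C,c>0$ and a smooth function $m(y)\sim1$, constant for large $|y|$, with the following property. Let $(\cdot,\cdot)_*$ be the inner product of the norm
\[
\|\sigma\|_*^2:=\|\sigma\|_{k-1,\delta}^2+\int m\,\ell^{2k-2\delta-2}|\na^k\sigma|^2,
\]
and let $\mathcal N_k:=\|\sigma\|_*^2+A\|u\|^2_{k,\delta+1/3}$. Then the solutions of \eqref{lin_sys} satisfy
\begin{equation}\label{en_est}
\frac{\d}{\d s}\mathcal N_k+\frac14\mathcal N_k+c\|u\|^2_{k+1,\delta+2/3}\leq C\|w\|^2_{L^2(\{\ell<R\})}+2(f_1,\sigma)_*+C\|f_2\|^2_{k-1,\delta}.
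\end{equation}
\end{lemma}

\begin{proof}
We begin with $u$. Let $(\cdot,\cdot)$ be the inner product of $H^k_{\delta+1/3}$. Since $\bar P^{-1}\sim\ell^{4/3}$, integration by parts gives
\begin{equation}\label{garding}
\begin{split}
(\bar P^{-1}\Delta u,u)&\leq-c\|u\|^2_{k+1,\delta+2/3}+C\|u\|^2_{k,\delta+2/3},\\
|(F,u)|&\lec\|F\|_{k-1,\delta}\|u\|_{k+1,\delta+2/3}
\end{split}
\end{equation}
for any $F$. We apply the second bound to $f_2$ and to the last four terms on the left-hand side of the equation for $u$. We have $\|\bar U\cdot\na u+u\cdot\na\bar U\|_{k-1,\delta}\lec\|u\|_{k,\delta+2/3}$. Since $\bar P^{-1}\Delta\bar U$ is a symbol of order $-1/3$, we also have, by \eqref{coulomb} with $a=-7/6$,
\[
\|\sigma\bar P^{-1}\Delta\bar U+\na K(\bar P\sigma)\|_{k-1,-1/6}\lec\|\sigma\|_{k-1,1/6}.
\]
Thus \eqref{dds}, with $a=\delta+1/3$, gives
\begin{equation}\label{u_est}
\begin{split}
\frac{\d}{\d s}\|u\|^2_{k,\delta+1/3}&+3\delta\|u\|^2_{k,\delta+1/3}+c\|u\|^2_{k+1,\delta+2/3}\\
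&\lec\|u\|^2_{k,\delta+2/3}+\|\sigma\|^2_{k-1,1/6}+\|f_2\|^2_{k-1,\delta}.
\end{split}
\end{equation}

As for $\sigma$, we use \eqref{dds} with $a=\delta$, and we integrate the transport term by parts. We consider first the terms that are quadratic in $\na^k\sigma$. They are bounded by
\[
\int\big(-3\delta+\Gamma+(\D+\bar U\cdot\na)\log m\big)\,m\,\ell^{2k-2\delta-2}|\na^k\sigma|^2,
\]
where
\[
\Gamma:=-3(k-\delta-1)\ell^{-2}+\div\bar U+(2k-2\delta-2)\bar U\cdot\na\log\ell+2k|\na\bar U|
\]
and $|\na\bar U|$ denotes the operator norm. Since $\na U(0)=-I$, we have $\Gamma(0)=1+3\delta-k<0$. Moreover $\Gamma=O(\ell^{-2/3})$. Hence $\Gamma\leq1/100$ outside a fixed annulus $\{r_1\leq|y|\leq r_2\}$ with $r_1>0$. Let $\phi(|y|)$ be smooth and nondecreasing, constant near $0$ and for $|y|\geq2r_2$, with $\phi'>0$ on $[r_1,r_2]$. If $s$ is large then $\bar U=U$ for $|y|\leq2r_2$, and so $(\D+\bar U\cdot\na)\phi=(\frac32-g)|y|\phi'$. This is nonnegative, and it is positive on the annulus. Taking $m:=\ee^{-L\phi}$ with large $L$, we obtain $\Gamma+(\D+\bar U\cdot\na)\log m\leq1/100$ everywhere.

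The remaining terms that are quadratic in $\sigma$ are bounded by $-3\delta\|\sigma\|_{k-1,\delta}^2+C\|\sigma\|_{k-1,\delta+1/3}\|\sigma\|_*$. Furthermore $\|\div u+u\cdot\na\log\bar P\|_{k,\delta}\lec\|u\|_{k+1,\delta+2/3}$. Young's inequality therefore gives
\begin{equation}\label{sigma_est}
\frac{\d}{\d s}\|\sigma\|_*^2+\Big(3\delta-\frac2{100}\Big)\|\sigma\|_*^2\leq C\|\sigma\|^2_{k-1,1/6}+C\|u\|^2_{k+1,\delta+2/3}+2(f_1,\sigma)_*.
\end{equation}
We add \eqref{u_est}, multiplied by a constant $A$ so large that the dissipation absorbs the term with $u$ in \eqref{sigma_est}. We then estimate $\|\sigma\|_{k-1,1/6}$ and $\|u\|_{k,\delta+2/3}$ by \eqref{interp} with small $\eta$. This is possible because $\delta<1/6$. Since $3\delta-2/100>1/4$, we obtain \eqref{en_est}.
\end{proof}

\begin{lemma}[The linear system on the plane]\label{lem_semigroup}
For $\Omega=\R^2$ the system \eqref{lin_sys} with $f_1=f_2=0$ generates a strongly continuous semigroup $\mathcal S(s)$ on $\HH^2$. There exist $1/10<\kappa<\kappa_1<1/8$, $\mu>0$, and a bounded projection $\Pi$, commuting with $\mathcal S(s)$, onto a finite-dimensional space $\mathcal Y$, such that
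\begin{equation}\label{dichotomy}
\|\mathcal S(s)(1-\Pi)\|\lec\ee^{-\kappa_1s},\qquad\mathcal S(s)|_{\mathcal Y}=\ee^{s\Lambda},\qquad\langle(\Lambda+\kappa)\alpha,\alpha\rangle\geq\mu|\alpha|^2\quad\text{for }\alpha\in\mathcal Y,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is a suitable inner product on $\mathcal Y$ and $|\cdot|$ is its norm.
\end{lemma}

\begin{proof}
In order to solve \eqref{lin_sys} on a bounded interval of $s$ we use the variable $x$, in which $\D=\p_s$ and the norms are uniformly equivalent to fixed ones. We recall the theorem of J.-L.~Lions \cite[Chapter~3]{LM}: given a Gelfand triple $\mathcal V\subset H\subset\mathcal V'$, and a bounded measurable family of bilinear forms on $\mathcal V$ satisfying a G\aa rding inequality, the associated parabolic problem with data in $H$ and forcing in $L^2\mathcal V'$ has a unique solution in $C H\cap L^2\mathcal V$. By \eqref{garding} it applies to the equation for $u$, given $\sigma$, with $H=H^2_{\delta+1/3}$ and $\mathcal V=H\cap H^3_{\delta+2/3}$. Given $u\in L^2\mathcal V$, the equation for $\sigma$ is solved in $CH^2_\delta$ along the flow of $\bar U$. By \eqref{u_est} and \eqref{sigma_est} the resulting map $\sigma\mapsto u\mapsto\sigma$ is a contraction on short intervals. This gives the semigroup, as well as Duhamel's formula for $(f_1,f_2)\in C\HH^2$. The estimate \eqref{en_est} holds for these solutions, as one sees by smoothing the data and the source of the transport equation.

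We equip $\HH^2$ with the Hilbert norm $\mathcal N_2^{1/2}$. By \eqref{en_est},
\[
\|\mathcal S(1)w\|^2\leq\ee^{-1/4}\|w\|^2+C\|\mathcal Kw\|^2_{L^2},
\]
where $\mathcal Kw$ is the restriction of $\mathcal S(\cdot)w$ to $(0,1)\times\{\ell<R\}$. By \eqref{lin_sys} the operator $\mathcal K$ is bounded into $H^1$ of this cylinder, and so it is compact into $L^2$. Thus, for every $\eta>0$, the norm of $\mathcal S(1)$ on some closed subspace of finite codimension is at most $\ee^{-1/8}+\eta$. Consequently the essential spectral radius of $\mathcal S(1)$ is at most $\ee^{-1/8}$, and its spectrum in $\{|\zeta|\geq\ee^{-1/9}\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. We choose $\kappa\in(1/10,1/9)$ such that none of them has modulus $\ee^{-\kappa}$, and we let $\Pi$ be the Riesz projection onto those of larger modulus. The spectral radius formula gives the first claim in \eqref{dichotomy}. The eigenvalues of $\Lambda+\kappa$ have positive real parts, which gives the last one.
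\end{proof}

Since smooth, compactly supported pairs are dense in $\HH^2$, we can fix a linear map $\mathcal J\colon\mathcal Y\to\HH^2\cap C_c^\infty(\R^2)$ such that $\Pi\mathcal J\alpha=\alpha$. It does not depend on $r_0$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $s_0:=-\log T$. We first choose $r_0$ small, then a large constant $M$ in Step 4, and finally $s_0$ large.

\step{1}{We define the initial data.}

Given $\alpha\in\mathcal Y$ with $|\alpha|\leq1$, we set $w(s_0):=\ee^{-\kappa s_0}\mathcal J\alpha$. For large $s_0$ this is supported in $\{|x|<r_0/2\}$. The corresponding data are $\rho_0=\bar\rho\ee^\sigma$ and $v_0=\bar v+\ee^{-s_0/2}u$. By \eqref{profile_bounds},
\[
|\rho_0-\gamma|\lec|x|^{-4/3}1_{|x|\leq2r_0},\qquad|\na v_0|\lec|x|^{-2/3}1_{|x|\leq2r_0},\qquad|v_0|\lec r_0^{1/3},
\]
with constants independent of $r_0$. The condition $\{\rho_0\}=1$ is a linear equation for $\gamma$. It determines a continuous function $\gamma=\gamma(\alpha)=1+O(r_0^{2/3})$. Since $p<3$, we can now fix $r_0$ such that $\gamma\in[1/2,2]$ and \eqref{small_data} holds. Moreover $\int\rho_0v_0=0$ by symmetry.

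\step{2}{We derive the equation for $w$.}

The local smooth solution with these data satisfies \eqref{lin_sys} on $\T_s$, with
\begin{align*}
f_1&=\ee^{-s}F_1-u\cdot\na\sigma,\\
f_2&=\ee^{-s/2}F_2-u\cdot\na u+(\ee^{-\sigma}-1)\bar P^{-1}\Delta u+(\ee^{-\sigma}-1+\sigma)\bar P^{-1}\Delta\bar U-\na K\big(\bar P(\ee^\sigma-1-\sigma)\big),
\end{align*}
where, in the original variables,
\[
F_1:=-\bar\rho^{-1}\big(\bar\rho_t+\div(\bar\rho\bar v)\big),\qquad F_2:=\bar\rho^{-1}\Delta\bar v-\na K\bar\rho-\bar v_t-\bar v\cdot\na\bar v.
\]
We claim that $F_1$ and $F_2$ are bounded in $C^4(\T^2)$, uniformly in $t$ and $T$. Let $E_*$ be the radial field generated by $\rho_*$ on $\R^2$. Since $\chi E_*$ is the gradient of a periodic function, and its divergence is $\chi\rho_*+\na\chi\cdot E_*$, we have
\[
-\na K\bar\rho=\chi E_*-\na K\big((1-\chi)\gamma-\na\chi\cdot E_*\big).
\]
Apart from the last term, $F_1$ and $F_2$ vanish outside the annulus $\{r_0\leq|x|\leq2r_0\}$. On this annulus all spatial derivatives of $\rho_*^{\pm1}$, $v_*$, $E_*$, $\p_t\rho_*$ and $\p_tv_*$ are bounded, by \eqref{profile_bounds} and the equations. This proves the claim. Since $\ell\lec\ee^{3s/2}$ and $\delta>0$, it follows that $\|F_1\|_{4,\delta}+\|F_2\|_{4,\delta}\lec1$.

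\step{3}{We estimate the forcing.}

Let $\zeta(x):=\chi_0(2x/r_0)$. We regard $\widetilde w:=\zeta w$ as a function on $\R^2$. Suppose that
\begin{equation}\label{bootstrap}
|\Pi\widetilde w(s)|\leq\ee^{-\kappa s},\qquad\|w(s)\|_{\HH^4}\leq M\ee^{-\kappa s}\qquad\text{for }s\in[s_0,s_1].
\end{equation}
The implicit constants in Steps 3 and 4 do not depend on $M$, $\alpha$, $s_0$ or $s_1$. By \eqref{products},
\[
|(\D+(\bar U+u)\cdot\na)\sigma|\lec\ee^{-s}+|\na u|+\ell^{-1}|u|\lec M\ee^{-\kappa s}.
\]
Integrating along the trajectories we obtain
\begin{equation}\label{sigma_small}
\|\sigma(s)\|_\infty\lec M\ee^{-\kappa s_0},
\end{equation}
which is as small as we wish. Hence $\|\ee^{-\sigma}-1\|_{4,\delta}\lec M\ee^{-\kappa s}$ and $\|\ee^{\pm\sigma}-1\mp\sigma\|_{4,2\delta}\lec M^2\ee^{-2\kappa s}$.

By \eqref{products} and \eqref{coulomb} with $a=2\delta-4/3$, each of the four nonlinear terms of $f_2$ is $O(M^2\ee^{-2\kappa s})$ in $H^2_{2\delta-1/3}$, and $u\cdot\na\sigma$ obeys the same bound in $H^2_{2\delta-2/3}$. Since $2\delta<1/3$, this gives
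\begin{equation}\label{f_low}
\|f_1\|_{2,\delta}+\|f_2\|_{2,\delta}\lec M^2\ee^{-2\kappa s}.
\end{equation}
The same bounds hold for $f_2$ with three derivatives, except for the term with $\Delta u$. For this term we use the last inequality in \eqref{products}, together with $\|\bar P^{-1}\Delta u\|_\infty\lec\|u\|_{4,2/3}$, to get
\begin{equation}\label{f2_high}
\|f_2\|_{3,\delta}\lec M^2\ee^{-2\kappa s}+\|\sigma\|_\infty\|u\|_{5,\delta+2/3}.
\end{equation}
In $(u\cdot\na\sigma,\sigma)_*$, with $k=4$, we integrate by parts the term containing $\na^5\sigma$. The other terms are bounded by the Sobolev inequality on the balls of Section~\ref{sec_prelims}. This gives $|(u\cdot\na\sigma,\sigma)_*|\lec\|u\|_{4,1}\|\sigma\|_{4,\delta}^2$, and so
\begin{equation}\label{f1_high}
|(f_1,\sigma)_*|\lec M^3\ee^{-3\kappa s}.
\end{equation}

We now consider $\widetilde w$. We have $\D\zeta=0$, and $(\bar P,\bar U)=(P,U)$ on the support of $\zeta$. Thus $\widetilde w$ solves \eqref{lin_sys} on $\R^2$ with the forcing $\widetilde f=(\widetilde f_1,\widetilde f_2)$, where
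\begin{align*}
\widetilde f_1&=\zeta f_1+(\sigma U+u)\cdot\na\zeta,\\
\widetilde f_2&=\zeta f_2+(U\cdot\na\zeta)u-P^{-1}(2\na\zeta\cdot\na u+u\Delta\zeta)+\mathcal C,\qquad\mathcal C:=\na K_{\R^2}(\zeta\bar P\sigma)-\zeta\na K_{\T_s}(\bar P\sigma).
\end{align*}
Since $\ell\sim\ee^{3s/2}$ on the support of $\na\zeta$, the function $\ee^s\na\zeta$ is a symbol of order $-1/3$. Hence the terms containing derivatives of $\zeta$ are $O(\ee^{-s}\|w\|_{\HH^3})$ in $\HH^2$. In the original variables $\mathcal C$ equals $\ee^{-s/2}$ times the integral of $\bar\rho\sigma$ against a kernel which, by \eqref{green}, is bounded by $C+C|\zeta(x)-\zeta(\widetilde x)|/|x-\widetilde x|\lec1$. Since $\|\bar\rho\sigma\|_{L^1(\T^2)}\lec1$, we obtain $\|\mathcal C\|_{0,\delta}\lec\|\mathcal C\|_\infty\lec\ee^{-s/2}$. On the other hand $\|\mathcal C\|_{5,\delta}\lec\|\sigma\|_{4,\delta}\leq1$, by \eqref{coulomb}. Interpolation gives $\|\mathcal C\|_{2,\delta}\lec\ee^{-3s/10}\leq\ee^{-2\kappa s}$. Together with \eqref{f_low} this shows that, for large $s_0$,
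\begin{equation}\label{f_tilde}
\|\widetilde f(s)\|_{\HH^2}\leq CM^2\ee^{-2\kappa s}\leq\ee^{-3\kappa s/2}.
\end{equation}

\step{4}{We improve the second bound in \eqref{bootstrap}.}

Duhamel's formula, \eqref{dichotomy} and \eqref{f_tilde} give
\[
\|(1-\Pi)\widetilde w(s)\|_{\HH^2}\lec\ee^{-\kappa_1(s-s_0)}\ee^{-\kappa s_0}+\int_{s_0}^s\ee^{-\kappa_1(s-s')}\ee^{-\kappa s'}\d s'\lec\ee^{-\kappa s}.
\]
By the first bound in \eqref{bootstrap} we deduce that $\|w\|_{L^2(\{\ell<R\})}\lec\|\widetilde w\|_{\HH^2}\lec\ee^{-\kappa s}$. We insert this, \eqref{f2_high} and \eqref{f1_high} into \eqref{en_est} with $k=4$. By \eqref{sigma_small} the last term of \eqref{f2_high} is absorbed by the dissipation. For large $s_0$ we obtain
\[
\frac{\d}{\d s}\mathcal N_4+\frac14\mathcal N_4\lec\ee^{-2\kappa s}+M^4\ee^{-3\kappa s}\lec\ee^{-2\kappa s}.
\]
Since $2\kappa<1/4$ and $\mathcal N_4(s_0)\lec\ee^{-2\kappa s_0}$, it follows that $\|w(s)\|_{\HH^4}\leq C_0\ee^{-\kappa s}$, where $C_0$ does not depend on $M$. We fix $M:=2C_0$. By continuity, and by the continuation criterion of Section~\ref{sec_prelims}, the solution stays smooth and satisfies the second bound in \eqref{bootstrap} for as long as it satisfies the first one.

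\step{5}{We choose $\alpha$.}

Let $s_\alpha\in[s_0,\infty]$ be the supremum of those $s_1$ for which \eqref{bootstrap} holds, and let $\xi(s):=\ee^{\kappa s}\Pi\widetilde w(s)$, so that $\xi(s_0)=\alpha$. If $s_\alpha<\infty$ then, by Step 4, the solution extends past $s_\alpha$ and $|\xi(s_\alpha)|=1$. We have $\xi'=(\Lambda+\kappa)\xi+\ee^{\kappa s}\Pi\widetilde f$. Thus, at any time $s\leq s_\alpha$ at which $|\xi|=1$,
\[
\frac12\frac{\d}{\d s}|\xi|^2\geq\mu-C\ee^{-\kappa s/2}>0,
\]
by \eqref{dichotomy} and \eqref{f_tilde}. Hence $s_\alpha$ is the first time at which $\xi$ reaches the unit sphere, and the crossing is transversal. Suppose that $s_\alpha<\infty$ for all $\alpha$. Since the solution depends continuously on $\alpha$, the map $\alpha\mapsto\xi(s_\alpha)$ is then a continuous retraction of the closed unit ball of $\mathcal Y$ onto its boundary. This contradicts Brouwer's theorem. Therefore $s_\alpha=\infty$ for some $\alpha$. (If $\mathcal Y=\{0\}$ then this follows from Step 4 alone.)

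\step{6}{We describe the singularity.}

For this $\alpha$ the solution is smooth on $[0,T)$, and $\|w(s)\|_{\HH^4}\lec\ee^{-\kappa s}$ for all $s\geq s_0$. This gives \eqref{conv}. The bounds on $\rho=\bar\rho\ee^\sigma$ in \eqref{rates} follow from \eqref{sigma_small}. Using \eqref{products} and \eqref{coulomb} to bound each term of \eqref{lin_sys} pointwise, we obtain
\[
|\D\sigma|\lec\ell^{\delta-2/3}\ee^{-\kappa s}+\ee^{-s},\qquad|\D u-\tfrac12u|\lec\ell^{\delta-1/3}\ee^{-\kappa s}+\ee^{-s/2}.
\]
In the original variables this gives $|\p_t\sigma|\lec(T-t)^{\kappa-1}$ and $|\p_t(v-\bar v)|\lec(T-t)^{-1/2}$. Thus $v$ is bounded, and $\sigma(t,\cdot)$ converges uniformly on $\T^2$, as $t\to T$, to a continuous function. This function vanishes at $x=0$, since $|\sigma(t,0)|\lec\ee^{-\kappa s}$. As $\rho_*(t,x)\to c_*|x|^{-4/3}$ for $x\neq0$, the last claim of the theorem follows.
\end{proof}

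\section{Proof of Theorem~\ref{thm_weak}}\label{sec_weak}

In this section $T>0$ is arbitrary, and the constants may depend on $T$ and $\mathcal E_0$. We first note two identities. Since $\div E=\rho-1$, we have $\int f\,\d\rho=\int f-\int E\cdot\na f$, and so
\begin{equation}\label{poincare}
\|f\|_{H^1}\lec\|f\|_{L^2(\rho)}+(1+\|E\|_2)\|\na f\|_2.
\end{equation}
Moreover, since $\na G$ is odd, for smooth $\rho$ and $\phi$ we have
\begin{equation}\label{symm}
\int\rho E\cdot\phi=\iint H_\phi\,\d\rho\,\d\rho,\qquad H_\phi(x,y):=-\frac12\na G(x-y)\cdot(\phi(x)-\phi(y)).
\end{equation}
The function $H_\phi$ is bounded, and it is continuous off the diagonal. Hence the double integral is continuous under weak convergence of nonnegative measures to a measure without atoms. Mollifying $\rho$, we see that \eqref{symm} remains valid for such measures in $H^{-1}$, if $\rho E$ is defined by \eqref{stress}.

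\step{1}{We construct approximate solutions.}

Let $X_N$ be the space of real vector fields $\phi$ with $\phi=S_N\phi$. We look for $v^N(t)\in X_N$ and $\rho^N$ such that $\p_t\rho^N+\div(\rho^Nv^N)=0$ and
\begin{equation}\label{galerkin}
\frac{\d}{\d t}\int\rho^Nv^N\cdot\phi=\int(\rho^Nv^N\otimes v^N-\na v^N):\na\phi+\int\rho^NE^N\cdot\phi\qquad\text{for }\phi\in X_N,
\end{equation}
where $E^N:=-\na K\rho^N$. We take $\rho^N_0:=\ee^{\Delta/N}\rho_0>0$, and we let $v^N_0$ be the orthogonal projection of $\ee^{\Delta/N}(\rho_0v_0)/\rho_0^N$ onto $X_N$ in $L^2(\rho_0^N)$. By the Cauchy-Schwarz inequality the energy of these data is at most $\mathcal E_0$, and $\int\rho_0^Nv_0^N\cdot\phi\to\int v_0\cdot\phi\,\d\rho_0$ for every trigonometric polynomial $\phi$.

Solving the continuity equation by characteristics, we obtain a local smooth solution from the contraction principle in $C([0,t];X_N)$. Testing with $v^N$ gives \eqref{energy}. Since $\|\na v^N\|_\infty\lec_N\|\na v^N\|_2$, the density stays bounded above and below on bounded intervals, and so the solution is global. By \eqref{poincare}, $v^N$ is bounded in $L^2((0,T);H^1)$, uniformly in $N$.

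\step{2}{We prove that, uniformly in $N$,}
\begin{equation}\label{morawetz}
\int_0^T[\rho^N(t)]_N^3\,\d t\lec1.
\end{equation}

We omit the superscript $N$, and we denote by $|x|$ the distance from $x$ to $0$ in $\T^2$. Let $a$ be an even function on $\T^2$, smooth away from $0$, such that $a=|x|^{3/2}$ for $|x|\leq1$. Then $\na^2a\geq(\frac34|x|^{-1/2}-C)I$. Let $a_N$ be the convolution of $a$ with the product Fej\'er kernel of degree $N$. This kernel is nonnegative, it has integral $1$, and a fixed fraction of its mass lies in $B(0,1/N)$. Hence
\begin{equation}\label{aN}
\na^2a_N\geq\big(c(|x|+1/N)^{-1/2}-C\big)I,\qquad\|\na a_N\|_\infty+\|\na^2a_N\|_2\lec1.
\end{equation}
The field $\varphi:=\na a_N*\rho$ belongs to $X_N$, and so it can be used in \eqref{galerkin}. It satisfies $\|\varphi\|_\infty+\|\na\varphi\|_2\lec1$ and $\varphi_t=-\na^2a_N*(\rho v)$. After symmetrization we obtain
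\begin{equation}\label{mor_id}
\begin{split}
\frac{\d}{\d t}\int\rho v\cdot\varphi={}&\frac12\iint\rho(x)\rho(y)\,(v(x)-v(y))\cdot\na^2a_N(x-y)(v(x)-v(y))\\
&-\int\na v:\na\varphi+\int\rho E\cdot\varphi.
\end{split}
\end{equation}
By \eqref{aN} and \eqref{energy}, the first two terms on the right-hand side are bounded below by $-C-C\|\na v\|_2$.

As for the last term, let $\xi\in[-\pi,\pi]^2$ represent $x-y$. By \eqref{green},
\[
H_\varphi(x,y)\geq\frac1{4\pi}\int_0^1\frac{\xi\cdot\na\varphi(y+\theta\xi)\,\xi}{|\xi|^2}\,\d\theta-C.
\]
Let $B$ be a ball of radius $r\in(1/N,1]$. By \eqref{aN} we have $\na\varphi\geq-CI$ on $\T^2$, and $\na\varphi\geq(cr^{-1/2}\rho(B)-C)I$ on $B$. If $x,y\in B$ then the segment $y+\theta\xi$ lies in $B$. Thus \eqref{symm} gives
\[
\int\rho E\cdot\varphi\geq c\,r^{-1/2}\rho(B)^3-C.
\]
Balls of radius $r>1$ are controlled by the total mass. Taking the supremum over $B$ we therefore obtain $\int\rho E\cdot\varphi\geq c[\rho]_N^3-C$. Since $|\int\rho v\cdot\varphi|\lec1$, integrating \eqref{mor_id} in time proves \eqref{morawetz}.

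\step{3}{We pass to the limit.}

The measures $\rho^N(t)$ and $\rho^Nv^N(t)$ have bounded total variation. By the equations and \eqref{energy}, each of their Fourier coefficients is equicontinuous in $t$. Thus, along a subsequence,
\[
\rho^N(t)\rightharpoonup\rho(t),\qquad\rho^Nv^N(t)\rightharpoonup j(t)
\]
as measures, locally uniformly in $t$, and $v^N\rightharpoonup v$ in $L^2_{loc}([0,\infty);H^1)$. We have $[\rho(t)]\leq\liminf[\rho^N(t)]_N$, and so $[\rho]\in L^3(0,T)$, by \eqref{morawetz} and Fatou's lemma. In particular, for almost every $t$, the measure $\rho(t)$ has no atoms and $v(t)$ has a trace in $L^2(\rho(t))$. By \eqref{trace} and \eqref{morawetz},
\begin{equation}\label{tails}
\int_0^T\|v^N-S_Jv^N\|_{L^2(\rho^N)}\,\d t+\int_0^T\|v-S_Jv\|_{L^2(\rho)}\,\d t\lec J^{-1/12},
\end{equation}
uniformly in $N$.

For fixed $J$, the field $S_Jv^N$ has finitely many Fourier coefficients, and they converge weakly in $L^2(0,T)$. Therefore
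\[
\rho^NS_Jv^N\to\rho S_Jv,\qquad\rho^Nv^N\otimes S_Jv^N\to j\otimes S_Jv
\]
in the sense of distributions. The first convergence and \eqref{tails} show that $j=\rho v$ for almost every $t$. Since $\int|v|^2\d\rho=\sup_\phi\int(2\phi\cdot\d j-|\phi|^2\d\rho)$, where $\phi$ ranges over continuous fields, the kinetic energy is lower semicontinuous. So are $\|E(t)\|_2$ and the dissipation, which gives the energy inequality. Now the second convergence, \eqref{tails} and the bound on the kinetic energy give
\[
\rho^Nv^N\otimes v^N\to\rho v\otimes v.
\]
Finally $\int\rho^NE^N\cdot\phi$ is bounded and, by \eqref{symm}, it converges to $\int\rho E\cdot\phi$ for almost every $t$. Thus we can pass to the limit in \eqref{galerkin} and in the continuity equation. By density of trigonometric polynomials, $(\rho,v)$ is a finite energy weak solution.

\step{4}{We prove the uniqueness claim.}

Let $(\rho,v)$ be any finite energy weak solution, and let $(\hat\rho,\hat v)$ be a smooth solution with the same data and $\hat\rho>0$. We set $\hat E:=-\na K\hat\rho$, $u:=v-\hat v$ and
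\[
\mathcal R:=\frac12\int|u|^2\d\rho+\frac12\|E-\hat E\|_2^2=\mathcal E-\int v\cdot\hat v\,\d\rho+\int\Big(\frac{|\hat v|^2}2-K\hat\rho\Big)\d\rho+\frac12\|\hat E\|_2^2.
\]
We use the energy inequality, and we test the momentum equation with $\hat v$ and the continuity equation with $|\hat v|^2/2-K\hat\rho$. We then substitute $\hat v_t+v\cdot\na\hat v=u\cdot\na\hat v+\hat\rho^{-1}\Delta\hat v+\hat E$. The terms containing the fields add up to $-\int(\rho-\hat\rho)(E-\hat E)\cdot\hat v$, understood as in \eqref{stress}. For almost every $t$ we obtain
\begin{align*}
\mathcal R(t)+\int_0^t\|\na u\|_2^2\leq{}&-\int_0^t\!\!\int u\otimes u:\na\hat v\,\d\rho+\int_0^t\!\!\int\mathbb S(E-\hat E):\na\hat v\\
&-\int_0^t\!\!\int u\cdot\hat\rho^{-1}\Delta\hat v\,\d(\rho-\hat\rho).
\end{align*}
On compact subintervals of the lifespan of $(\hat\rho,\hat v)$, the first two spatial integrals on the right-hand side are $O(\mathcal R)$. Since $\rho-\hat\rho=\div(E-\hat E)$, the third one is bounded by
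\[
C\|E-\hat E\|_2\|u\|_{H^1}\leq C\mathcal R+\frac12\|\na u\|_2^2,
\]
where we used \eqref{poincare}. Gr\"onwall's inequality gives $\mathcal R=0$ and $\na u=0$. Hence $\rho=\hat\rho$ and $v=\hat v$, which completes the proof.\qed

\end{document}
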